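\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}

\title{A monotonicity proof of the convergence of gradient flows on~varying Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Giga, {\L}asica and Rybka showed that Mosco convergence of convex functionals along connecting operators implies uniform convergence of their gradient flows, even though each flow lives on its own Hilbert space. We give a short proof of this theorem in full generality. The connecting operator defines a distance between the two spaces. We differentiate the squared distance between two trajectories and apply dominated convergence. Neither resolvents nor a discretization in time are needed. The same computation gives a convergence rate on thin domains.
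\end{abstract}

\bigskip\noindent
{\bf Key words:} \quad convergence of gradient flows, Mosco convergence, connecting operators, monotonicity, thin domains.

\bigskip\noindent
{\bf 2020 Mathematics Subject Classification.} Primary: 47J35, Secondary: 47H05, 49J45, 35B25

\section{Introduction}

A convex, lower semicontinuous functional $\cE\colon X\to[0,\infty]$ on a Hilbert space generates a gradient flow, whose trajectories solve
\begin{equation}\label{gf}
u_t\in-\partial\cE(u),\qquad u(0)=u_0,
\end{equation}
see \cite{Brezis}. Two trajectories never move apart, because the subdifferential is monotone:
\begin{equation}\label{classical}
\frac{\dd}{\dd t}\|u-v\|_X^2=2(u_t-v_t,u-v)_X\le0.
\end{equation}

Singular limits, such as those of thin domains, boundary layers or fine graphs, lead to families of problems
\begin{equation}\label{gfe}
u^\eps_t\in-\partial\cE_\eps(u^\eps),\qquad u^\eps(0)=u_0^\eps,
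\end{equation}
in which the underlying space $X_\eps$ also depends on the parameter. Giga, {\L}asica and Rybka \cite{GLR} relate $X_\eps$ to a limit space $X_0$ by linear \emph{connecting operators} $L_\eps\colon X_\eps\to X_0$. Their main result \cite[Theorem 2.9]{GLR} states that Mosco convergence of $\cE_\eps$ to $\cE_0$ along $L_\eps$ forces the flows to converge uniformly in time. It requires neither compactness nor bounded initial energies. Their proof develops a calculus of weak and strong limits along $L_\eps$, deduces the convergence of resolvents, iterates them, and returns to continuous time through the error estimate of \cite{NSV} for the implicit Euler scheme.

The purpose of this paper is to obtain the same theorem directly from the computation \eqref{classical}. We use two observations.
\begin{itemize}
\item If $\|L_\eps\|\le1$, then $\|w\|_{X_\eps}^2-2(L_\eps w,v)_{X_0}+\|v\|_{X_0}^2$ behaves like a squared Hilbert distance between $w\in X_\eps$ and $v\in X_0$. It controls both quantities that the theorem asserts to be small.
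\item Mosco convergence makes $\partial\cE_\eps$ and $\partial\cE_0$ monotone with respect to each other in the limit (Lemma \ref{lem:mon}). Hence \eqref{classical} holds asymptotically at almost every fixed time.
\end{itemize}
Dominated convergence then gives the result. The only facts about gradient flows that enter are contractivity and the energy identity. Recovery sequences are needed only for single points, so we never approximate a curve, extract a limit curve, or identify one.

Let us discuss earlier work. On a fixed space the theorem is classical. Mosco convergence \cite{Mosco} implies convergence of the subdifferentials and their resolvents \cite[Chapter 3]{Attouch}, which in turn implies convergence of the semigroups \cite{BP}. The route through resolvents is also followed in Hadamard spaces \cite{Bacak}, for quadratic forms on varying spaces \cite{KS}, and in the Banach stackings of Mercer and van Gennip \cite{MvG}, whose results on $\Gamma$-convergent energies assume equicoercivity.

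There are other approaches on a fixed space. Stefanelli \cite{Stefanelli} passes to the limit in the Brezis--Ekeland principle. For integral functionals on $L^2$, T\"olle \cite[Theorem 5.12]{Tolle} derives convergence at each time from a variational inequality, by approximating time-dependent comparison maps. Muratori and Savar\'e \cite[Theorem 4.1]{MS} characterize the convergence of flows on a metric space by conditions on slopes or on Moreau--Yosida regularizations. Their geometric setting is far more general than ours. To apply their result to \eqref{gfe}, one would still have to place all the flows in one space and verify one of those conditions.

Our ingredients have precedents. The distance above comes from the standard dilation of a contraction \cite[Chapter I]{SNF}. On a fixed space, Lemma \ref{lem:mon} also follows from Attouch's theorem on the convergence of subdifferentials \cite{Attouch}. Attouch, Cabot and Czarnecki \cite{ACC} use the defect of monotonicity between two operators, measured by the Br\'ezis--Haraux function, to study long-time behavior. Flows on different spaces are compared through variational inequalities in \cite{GGO}. The use of contractivity to reduce to data of finite energy is standard and also appears in \cite{GLR}. Our contribution is the combination of these ideas into the argument of Section \ref{sec:proof}, which to our knowledge is new.

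The paper is organized as follows. In Section \ref{sec:frame} we recall the framework and state the theorem. Section \ref{sec:proof} contains the entire proof. Section \ref{sec:thin}, which is not needed for the theorem, shows on an example that the method is quantitative.

\section{The abstract framework and the convergence theorem}\label{sec:frame}

The definitions are those of \cite[Section 2]{GLR}. Throughout, $X_0$ and $X_\eps$, $\eps>0$, are real Hilbert spaces, and the operators $L_\eps\colon X_\eps\to X_0$ are linear and bounded.

\begin{definition}
Elements $w^\eps\in X_\eps$ \emph{converge strongly along $L_\eps$} to $w\in X_0$ if
\[
L_\eps w^\eps\to w\ \text{ in }X_0\qquad\text{and}\qquad\|w^\eps\|_{X_\eps}\to\|w\|_{X_0}.
\]
\end{definition}

\begin{definition}
The spaces $X_\eps$ \emph{Mosco-converge to $X_0$ along $L_\eps$} if
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} $\limsup_{\eps\to0^+}\|L_\eps\|\le1$;
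\item\label{H2} each $w\in X_0$ is the weak limit of $L_\eps w^\eps$ for some $w^\eps\in X_\eps$.
\end{enumerate}
\end{definition}

\begin{definition}
Convex, lower semicontinuous functionals $\cE_\eps\colon X_\eps\to[0,\infty]$ \emph{Mosco-converge along $L_\eps$} to a convex, lower semicontinuous $\cE_0\colon X_0\to[0,\infty]$ if
\begin{enumerate}[label={\rm(H\arabic*)},start=3]
\item\label{H3} $\liminf\cE_\eps(w^\eps)\ge\cE_0(w)$ along any sequence $\eps\to0^+$ for which $\|w^\eps\|_{X_\eps}$ is bounded and $L_\eps w^\eps\rightharpoonup w$ in $X_0$;
\item\label{H4} each $w\in D(\cE_0)$ has a \emph{recovery sequence}, that is, elements $w^\eps\in X_\eps$ converging strongly to $w$ along $L_\eps$ with $\cE_\eps(w^\eps)\to\cE_0(w)$.
\end{enumerate}
\end{definition}

We next recall the basic properties of a single flow \cite[Theorems 3.1, 3.2 and 3.6]{Brezis}. Let $\cE\colon X\to[0,\infty]$ be convex and lower semicontinuous, and let $T>0$. For $u_0\in\overline{D(\cE)}$, problem \eqref{gf} has a unique solution $u\in C([0,T],X)\cap W^{1,1}_{loc}(]0,T],X)$, the inclusion holding for a.\,e.\ $t$. We call it the \emph{trajectory} of $\cE$ starting from $u_0$. By \eqref{classical}, any two trajectories satisfy
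\begin{equation}\label{contr}
\|u(t)-v(t)\|_X\le\|u(0)-v(0)\|_X.
\end{equation}
Applied to $u$ and $u(\cdot+h)$, this shows that the speed $\|u_t\|_X$ is nonincreasing outside a null set. If $u_0\in D(\cE)$, then $u\in W^{1,2}(]0,T[,X)$ and the energy identity $\int_0^t\|u_t\|_X^2=\cE(u_0)-\cE(u(t))$ holds. Consequently,
\begin{equation}\label{speed}
t\,\|u_t(t)\|_X^2\le\cE(u_0)\qquad\text{for a.\,e. }t\in\,]0,T[.
\end{equation}

We can now state the result.

\begin{theorem}[{\cite[Theorem 2.9]{GLR}}]\label{thm:main}
Assume \ref{H1}, and let $\cE_\eps$ Mosco-converge to $\cE_0$ along $L_\eps$. Suppose that $u_0^\eps\in\overline{D(\cE_\eps)}$ converge strongly along $L_\eps$ to $u_0\in\overline{D(\cE_0)}$. Let $u^\eps$, $u$ be the trajectories of $\cE_\eps$, $\cE_0$ starting from these points. Then, for every $T>0$,
\[
L_\eps u^\eps\to u\ \text{ in }C([0,T],X_0)\qquad\text{and}\qquad\|u^\eps\|_{X_\eps}\to\|u\|_{X_0}\ \text{ in }C([0,T]).
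\]
\end{theorem}

The statement in \cite{GLR} also assumes \ref{H2}, which neither proof uses.

\begin{remark}
Condition \ref{H3} is imposed along all sequences $\eps\to0^+$. This is the usual convention, and it is how the condition is applied in the proof of \cite[Lemma 3.1]{GLR}. If $D(\cE_0)$ is dense, it is equivalent to the condition for whole families $(w^\eps)_{\eps>0}$, since \ref{H4} and a diagonal argument fill in the missing indices.

In general the condition for whole families would not suffice. Take $X_\eps=X_0=\bR$, with $\cE_0(0)=\frac12$ and $\cE_0=\infty$ elsewhere. Put $L_\eps x=x$, $\cE_\eps(x)=\frac12(x-1)^2$ if $1/\eps\in\bN$, and $L_\eps x=\eps x$, $\cE_\eps=\cE_0$ otherwise. Then \ref{H1}, \ref{H2} and \ref{H4} hold. So does \ref{H3} for whole families, because a bounded family can only have the limit $w=0$. Yet zero initial data give $u=0$ and $u^{1/k}(t)=1-e^{-t}$.
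\end{remark}

\section{Proof of the convergence theorem}\label{sec:proof}

It suffices to argue along an arbitrary sequence $\eps\to0^+$, which we now fix. We may also assume that $\|L_\eps\|\le1$. Indeed, by \ref{H1} the numbers $\max\{1,\|L_\eps\|\}$ tend to $1$, so dividing $L_\eps$ by them affects neither the hypotheses nor the conclusion.

We regard $X_\eps$ and $X_0$ as subspaces of their algebraic direct sum. Let $\langle\cdot,\cdot\rangle_\eps$ be the symmetric bilinear form on this sum that agrees with the given inner product on each summand and satisfies
\[
\langle w,v\rangle_\eps=(L_\eps w,v)_{X_0}\qquad\text{for }w\in X_\eps,\ v\in X_0.
\]
The form is positive semidefinite, since
\begin{equation}\label{dist}
\begin{aligned}
|w-v|_\eps^2:=\langle w-v,w-v\rangle_\eps&=\|w\|_{X_\eps}^2-2(L_\eps w,v)_{X_0}+\|v\|_{X_0}^2\\
&=\|L_\eps w-v\|_{X_0}^2+\big(\|w\|_{X_\eps}^2-\|L_\eps w\|_{X_0}^2\big).
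\end{aligned}
\end{equation}
Thus $|\cdot|_\eps$ is a seminorm that extends both norms, and the Cauchy--Schwarz inequality holds. By \eqref{dist} and the triangle inequality,
\begin{equation}\label{control}
\|L_\eps w-v\|_{X_0}\le|w-v|_\eps,\qquad\big|\|w\|_{X_\eps}-\|v\|_{X_0}\big|\le|w-v|_\eps.
\end{equation}
Conversely, the first line of \eqref{dist} shows that $|w^\eps-w|_\eps\to0$ whenever $w^\eps$ converge strongly to $w$ along $L_\eps$.

\begin{lemma}\label{lem:mon}
Let $\xi\in\partial\cE_0(v)$ and $\xi^\eps\in\partial\cE_\eps(v^\eps)$, with $\|v^\eps\|_{X_\eps}$ and $\|\xi^\eps\|_{X_\eps}$ bounded. Then
\[
\liminf_{\eps\to0^+}\,\langle\xi^\eps-\xi,v^\eps-v\rangle_\eps\ge0.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which the lower limit is attained and $L_\eps v^\eps\rightharpoonup w$ for some $w\in X_0$. Let $r^\eps$ be a recovery sequence for $v\in D(\cE_0)$. Since $\xi^\eps\in\partial\cE_\eps(v^\eps)$,
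\begin{align*}
\langle\xi^\eps-\xi,v^\eps-v\rangle_\eps
&=(\xi^\eps,v^\eps-r^\eps)_{X_\eps}+\langle\xi^\eps,r^\eps-v\rangle_\eps-(\xi,L_\eps v^\eps-v)_{X_0}\\
&\ge\cE_\eps(v^\eps)-\cE_\eps(r^\eps)-\|\xi^\eps\|_{X_\eps}|r^\eps-v|_\eps-(\xi,L_\eps v^\eps-v)_{X_0}.
\end{align*}
By \ref{H3} and \ref{H4}, the lower limit of the last line is at least $\cE_0(w)-\cE_0(v)-(\xi,w-v)_{X_0}$. This is nonnegative because $\xi\in\partial\cE_0(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any $v_0\in D(\cE_0)$ and a recovery sequence $v_0^\eps$ for it. After discarding finitely many terms, the energies $\cE_\eps(v_0^\eps)$ are bounded. Let $v$, $v^\eps$ be the trajectories starting from $v_0$, $v_0^\eps$. By \eqref{speed} and integration in time,
\[
\|v^\eps_t\|_{X_\eps}+\|v_t\|_{X_0}\le C/\sqrt t,\qquad\|v^\eps\|_{X_\eps}+\|v\|_{X_0}\le C\qquad\text{a.\,e.\ on }]0,T[,
\]
with $C$ independent of $\eps$. The function $d_\eps=|v^\eps-v|_\eps^2$ is absolutely continuous on $[0,T]$, and
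\[
d_\eps'=2\langle v^\eps_t-v_t,v^\eps-v\rangle_\eps\le2C^2/\sqrt t\qquad\text{a.\,e.}
\]
As there are only countably many $\eps$, these relations and the differential inclusions hold outside a common null set. At each remaining $t>0$, Lemma \ref{lem:mon} with $\xi^\eps=-v^\eps_t(t)$ and $\xi=-v_t(t)$ shows that the positive part $(d_\eps'(t))_+$ tends to $0$. By dominated convergence,
\begin{equation}\label{prepared}
\max_{[0,T]}d_\eps\le|v_0^\eps-v_0|_\eps^2+\int_0^T(d_\eps')_+\,\dd t\to0.
\end{equation}

Now the triangle inequality and \eqref{contr} give, on $[0,T]$,
\begin{align*}
|u^\eps-u|_\eps&\le\|u_0^\eps-v_0^\eps\|_{X_\eps}+|v^\eps-v|_\eps+\|v_0-u_0\|_{X_0}\\
&\le|u_0^\eps-u_0|_\eps+|v_0-v_0^\eps|_\eps+|v^\eps-v|_\eps+2\|v_0-u_0\|_{X_0}.
\end{align*}
The first three terms in the last line tend to $0$, the third one uniformly by \eqref{prepared}. The fourth can be made as small as we like, since $u_0\in\overline{D(\cE_0)}$. Hence $\max_{[0,T]}|u^\eps-u|_\eps\to0$, and both assertions follow from \eqref{control}.
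\end{proof}

\section{An error estimate on a thin domain}\label{sec:thin}

When the adjoint $L_\eps^*$ supplies the recovery sequences, the derivative of the distance can be bounded explicitly. We illustrate this on the first example of \cite{GLR}, a type of problem that goes back to \cite{HR}.

Let $p>1$ and let $\omega\subset\bR^{n-1}$ be a bounded Lipschitz domain. Take $K$-Lipschitz functions $g_\pm$ on $\omega$ such that $g=g_+-g_-$ has a positive infimum. We put $h_s=(1-s)g_-+sg_+$ and
\[
\Omega_\eps=\{(x',\eps h_s(x')):x'\in\omega,\ 0<s<1\},\qquad L_\eps w(x')=\int_0^1w(x',\eps h_s(x'))\,\dd s.
\]
The spaces are $X_\eps=L^2(\Omega_\eps,\eps^{-1}\dd x)$ and $X_0=L^2(\omega,g\,\dd x')$. The energies are
\[
\cE_\eps(w)=\frac1{\eps p}\int_{\Omega_\eps}|\nabla w|^p,\qquad\cE_0(v)=\frac1p\int_\omega g\,|\nabla'v|^p
\]
for functions in $W^{1,p}$, and $\infty$ otherwise. The flow of $\cE_\eps$ is the $p$-heat equation with the Neumann condition. By Fubini's theorem, $L_\eps^*v(x',x_n)=v(x')$. This operator is an isometry, so $\|L_\eps\|=1$ and $|w-v|_\eps=\|w-L_\eps^*v\|_{X_\eps}$. Set $\delta_\eps=(1+K^2\eps^2)^{p/2}-1$.

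\begin{lemma}\label{lem:thin}
For all $v\in X_0$ and $w\in X_\eps$ we have $\cE_\eps(L_\eps^*v)=\cE_0(v)$ and $\cE_0(L_\eps w)\le(1+\delta_\eps)\cE_\eps(w)$.
\end{lemma}

\begin{proof}
The equality follows from Fubini's theorem. For the inequality we may assume that $w\in W^{1,p}(\Omega_\eps)$. The map $(x',s)\mapsto(x',\eps h_s(x'))$ is bi-Lipschitz, so the chain rule applies and gives
\[
\nabla'L_\eps w=\int_0^1\big(\nabla'w+\eps\,\partial_{x_n}w\,\nabla'h_s\big)\,\dd s,
\]
with the derivatives of $w$ taken at $(x',\eps h_s(x'))$. Since $|\nabla'h_s|\le K$, the integrand has length at most $(1+K^2\eps^2)^{1/2}|\nabla w|$. It remains to apply Jensen's inequality, multiply by $g/p$ and integrate over $\omega$.
\end{proof}

\begin{theorem}
For any trajectories $u^\eps$ of $\cE_\eps$ and $u$ of $\cE_0$, and all $t\ge0$,
\[
\|u^\eps(t)-L_\eps^*u(t)\|_{X_\eps}^2\le\|u_0^\eps-L_\eps^*u_0\|_{X_\eps}^2+\delta_\eps\|u_0^\eps\|_{X_\eps}^2.
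\]
\end{theorem}

\begin{proof}
By the definition of the subdifferential and Lemma \ref{lem:thin}, for a.\,e.\ $t$,
\begin{align*}
\frac12\frac{\dd}{\dd t}|u^\eps-u|_\eps^2&=(u^\eps_t,u^\eps-L_\eps^*u)_{X_\eps}+(u_t,u-L_\eps u^\eps)_{X_0}\\
&\le\cE_\eps(L_\eps^*u)-\cE_\eps(u^\eps)+\cE_0(L_\eps u^\eps)-\cE_0(u)\le\delta_\eps\,\cE_\eps(u^\eps).
\end{align*}
Since $\cE_\eps(0)=0$, we also have $\cE_\eps(u^\eps)\le-(u^\eps_t,u^\eps)_{X_\eps}$. Therefore $|u^\eps-u|_\eps^2+\delta_\eps\|u^\eps\|_{X_\eps}^2$ is nonincreasing in time.
\end{proof}

In particular, for $u_0^\eps=L_\eps^*u_0$ with any $u_0\in X_0$, the convergence in \cite[Theorem 4.3]{GLR} takes place at the rate $O(\eps)$, uniformly for $t\in[0,\infty[$.

\begin{thebibliography}{99}

\bibitem{Attouch} H.~Attouch, \emph{Variational convergence for functions and operators}, Pitman, Boston, 1984.

\bibitem{ACC} H.~Attouch, A.~Cabot, M.-O.~Czarnecki, Asymptotic behavior of nonautonomous monotone and subgradient evolution equations, \emph{Trans. Amer. Math. Soc.} 370 (2018), 755--790.

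\bibitem{Bacak} M.~Ba\v{c}\'ak, Convergence of nonlinear semigroups under nonpositive curvature, arXiv:1211.0414.

\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BP} H.~Brezis, A.~Pazy, Convergence and approximation of semigroups of nonlinear operators in Banach spaces, \emph{J. Funct. Anal.} 9 (1972), 63--74.

\bibitem{GGO} Y.~Giga, Y.~van Gennip, J.~Okamoto, Graph gradient flows: from discrete to continuum, arXiv:2211.03384.

\bibitem{GLR} Y.~Giga, M.~{\L}asica, P.~Rybka, Mosco convergence framework for singular limits of gradient flows on Hilbert spaces with applications, arXiv:2511.16486.

\bibitem{HR} J.~K.~Hale, G.~Raugel, Reaction-diffusion equation on thin domains, \emph{J. Math. Pures Appl.} 71 (1992), 33--95.

\bibitem{KS} K.~Kuwae, T.~Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, \emph{Comm. Anal. Geom.} 11 (2003), 599--673.

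\bibitem{MvG} S.~Mercer, Y.~van Gennip, An extension to Banach stackings of the Brezis--Pazy semigroup-convergence theorem, with applications to $\lambda$-convex gradient flows, arXiv:2511.23233.

\bibitem{Mosco} U.~Mosco, Convergence of convex sets and of solutions of variational inequalities, \emph{Adv. Math.} 3 (1969), 510--585.

\bibitem{MS} M.~Muratori, G.~Savar\'e, Gradient flows and Evolution Variational Inequalities in metric spaces. II: Variational convergence, arXiv:2612.15092.

\bibitem{NSV} R.~H.~Nochetto, G.~Savar\'e, C.~Verdi, A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 525--589.

\bibitem{Stefanelli} U.~Stefanelli, The Brezis--Ekeland principle for doubly nonlinear equations, \emph{SIAM J. Control Optim.} 47 (2008), 1615--1642.

\bibitem{SNF} B.~Sz.-Nagy, C.~Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, Amsterdam, 1970.

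\bibitem{Tolle} J.~M.~T\"olle, Variational convergence of parabolic problems with linear and $(p,q)$-growth, arXiv:2612.35266.

\end{thebibliography}

\end{document}
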